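\documentclass[preprint,showkeys,amsmath,amssymb]{revtex4}
\usepackage{bm}

\numberwithin{equation}{section}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\m}{\mu}
\newcommand{\n}{\nu}
\renewcommand{\th}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\hA}{\hat{A}}
\newcommand{\hF}{\hat{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bX}{\bm{X}}
\newcommand{\by}{\bm{y}}
\newcommand{\be}{\bm{e}}
\newcommand{\bp}{\bm{p}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\sl Step #1.}}

\begin{document}

\title{Noncommutative Einstein-Maxwell \textit{pp\,}-waves to all orders}
\author{Claude}
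\date{Autonomous unpublished manuscript}


\begin{abstract}
  The {\it pp\,}-wave solutions for a noncommutative $U(1)$ gauge field
  coupled to Einstein gravity through open Wilson lines are determined to all
  orders in $\theta^{\alpha\beta}$. This is done in every dimension $D\ge4$
  and for every $\theta^{\alpha\beta}$ constant in Brinkmann coordinates, with
  no ansatz on the gauge field. The general solution is given explicitly in
  terms of two harmonic functions. For the Seiberg-Witten action without
  derivatives of the field strength, the series is summed and the solutions
  are studied at finite $\theta^{\alpha\beta}$. Suppose the null coordinate
  fails to commute with a transverse one. Then in four dimensions only plane
  electromagnetic waves are regular on the whole wave front, whereas in higher
  dimensions there are smooth waves whose commutative counterparts have string
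  singularities. Finally, the plane wave solutions are shown to be unaffected
  by derivative corrections to either the gauge or the gravitational action.
  The known first-order solutions are the linearization of a subfamily of
  these.
\end{abstract}

\keywords{Seiberg-Witten map, exact solutions, {\it pp\,}-waves}

\maketitle

\section{\label{sec:intro}Introduction}

Noncommutative field equations contain arbitrarily high powers of the
parameters $\th^{\a\b}$, and most of their gravitational solutions are known
only to the lowest orders; see ref.~\cite{Qiu} for a recent example.
Marculescu and Ruiz Ruiz~\cite{MR} coupled general relativity to the
Seiberg-Witten expansion~\cite{SW} of the electromagnetic (EM) action and
obtained {\it pp\,}-waves to order one in $\th^{\a\b}$. They started from the
homogeneous null Einstein-Maxwell fields in four dimensions and took the
correction to the metric to be conformal. They left open the extension to
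exact Seiberg-Witten maps, to Born-Infeld actions and to higher dimensions.

Several neighboring problems have been solved beyond first order. In flat
spacetime, plane waves satisfy the Seiberg-Witten equations to all
orders~\cite{Berrino}. In pure gravity, Einstein metrics survive a twist built
in part from their Killing vectors~\cite{twist}, and vacuum plane-fronted waves
exist in a formalism based on embeddings~\cite{WZZ}. The first and second
order corrections to the gravitational action of ref.~\cite{MR2} vanish for
{\it pp\,}-waves with null $\th^{\a\b}$. The Einstein-Maxwell fields that
receive no higher order corrections have also been characterized~\cite{KO},
for theories without a background tensor. None of these results gives the
gravitational field of a noncommutative EM wave, which to our knowledge has
not been obtained beyond ref.~\cite{MR}.

In this paper we obtain it to all orders. We couple the Moyal gauge field to
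the metric through the gauge invariant operators of Liu~\cite{Liu}, which
reproduces the model of ref.~\cite{MR} at order one. Our main result,
eqs.~\eqref{sol-A}--\eqref{sol-H}, is the general {\it pp\,}-wave solution of
this theory. It holds in any dimension $D\ge4$, retains all derivative terms
and allows the EM field to vary along the wave front. We then establish two
further results. The first concerns the generally covariant action that is
left when derivatives of the field strength are dropped~\cite{Banerjee}. We
solve it at finite $\th^{\a\b}$ and find restrictions on regular solutions
that no finite order can detect. The second concerns plane waves, which we
show to be independent of how that action is supplemented with derivative
terms.

Section II presents the two actions, and Section III their field equations.
The general solution is derived in Section IV. Section V deals with its
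resummation and with regularity. Plane waves, their constitutive relations and
the comparison with ref.~\cite{MR} are the subject of Section VI. Section VII
contains our conclusions.

\section{\label{sec:action}Classical action}

We work in $D=d+2\ge4$ dimensions, with mostly plus signature, in coordinates
in which $\th^{\a\b}$ is constant. The action of ref.~\cite{MR} is
\begin{equation}
   S = \int d^D\!x\, \sqrt{-g} \> \Big[\, \frac{R}{2\ka^2}
      - \frac{1}{4}\, F_{\a\b}  F^{\a\b}
      - \frac{1}{2}\, \th^{\m\n} \Big( F_{\m\a} F_{\n\b}
          - \frac{1}{4}\, F_{\m\n} F_{\a\b} \Big) F^{\a\b} \Big]
   + O(\th^2)\,.
\label{first-order}
\end{equation}
To go further we must specify the terms $O(\th^2)$. Let $\hA_\a$ be a Moyal
gauge field, with
$\hF_{\a\b}=\pa_\a\hA_\b-\pa_\b\hA_\a-i[\hA_\a,\hA_\b]_\star$. Since
$\hF_{\a\b}$ is not gauge invariant, it has to be attached to an open Wilson
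line before it can be coupled to an ordinary metric.

Such lines are expanded in generalized star products
$\langle f_1,\ldots,f_m\rangle$. These are the multilinear operations that
multiply a product of exponentials $f_a=e^{ik_a\cdot x}$ by the
kernel~\cite{Liu}
\begin{equation}
  \int_{[0,1]^m} d^m\tau\>\exp\Big[-\frac{i}{2}\sum_{a<b}
     k_{a\m}\th^{\m\n}k_{b\n}\,\big(2\tau_{ab}-{\rm sgn}\,\tau_{ab}\big)\Big]
  \qquad \tau_{ab}=\tau_a-\tau_b\,.
\label{kernel}
\end{equation}
We need three properties, all of which can be read from~\eqref{kernel}.
(i)~The product is totally symmetric. (ii)~At each order in $\th^{\a\b}$ it is
a differential operator with constant coefficients in each argument, so that
$\pa_\m$ obeys the Leibniz rule. (iii)~It is even in $\th^{\a\b}$, as the
change $\tau_a\to1-\tau_a$ shows. Hence it is real and equals
$f_1\cdots f_m+O(\th^2)$. Inside a bracket, $f^m$ will stand for $m$ arguments
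equal to $f$.

With $a^\m=\th^{\m\n}\hA_\n$, define
\begin{equation}
  W[f_1,\ldots,f_r]=\sum_{m=0}^\infty\frac{(-1)^m}{m!}\>
    \pa_{\m_1}\cdots\pa_{\m_m}
    \langle a^{\m_1},\ldots,a^{\m_m},f_1,\ldots,f_r\rangle\,.
\label{W}
\end{equation}
This is the position space form of a straight open Wilson line with the $f_a$
integrated along it. It is gauge invariant if the $f_a$ transform in the
adjoint representation; see Section 2 of ref.~\cite{Liu}. The ordinary field
strength $F=dA$ is given by the exact Seiberg-Witten map
\begin{equation}
  F_{\a\b}=W\Big[\sqrt{\det(1-\th\hF)}\>
      \big((1-\hF\th)^{-1}\hF\big)_{\a\b}\Big]\,,
\label{SW-map}
\end{equation}
proposed in ref.~\cite{Liu} and established in ref.~\cite{OO}. Here the
argument is expanded in monomials in the components of $\hF$, and the factors
of each monomial enter $W$ as separate arguments.

The action that we consider is
\begin{equation}
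   S_\star=\int d^D\!x\,\sqrt{-g}\>\Big[\,\frac{R}{2\ka^2}
     -\frac14\,g^{\a\ga}g^{\b\dl}\,W[\hF_{\a\b},\hF_{\ga\dl}]\,\Big]\,.
\label{S-star}
\end{equation}
Its fields are formal power series in $\th^{\a\b}$ with smooth real
coefficients. For a constant metric the terms $m\ge1$ in~\eqref{W} are total
derivatives and $\int\langle f_1,f_2\rangle=\int f_1f_2$, so the second term
is the usual Moyal action. Its coupling to a weak gravitational field is
through the energy-momentum tensor of ref.~\cite{Liu}. Furthermore, inserting
\begin{equation*}
  \hF_{\a\b}=F_{\a\b}+\th^{\m\n}(F_{\m\a}F_{\n\b}-A_\m\pa_\n F_{\a\b})+O(\th^2)
\end{equation*}
in~\eqref{W}, the terms with an undifferentiated $A_\m$ cancel between $m=0$
and $m=1$, and one recovers~\eqref{first-order}.

When derivatives of $F_{\a\b}$ are neglected, $W$ carries a density from the
point $x^\m$ to the point $x^\m+a^\m$. Under this map $\hF_{\a\b}$ goes into
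$\cF_{\a\b}$ and the volume element gives a factor $J$,
where~\cite{Liu,Banerjee}
\begin{equation*}
   \cF=(1+F\th)^{-1}F \qquad\quad J=\sqrt{\det(1+F\th)}\,.
\end{equation*}
The part of $S_\star$ without derivatives of $F_{\a\b}$ is therefore
\begin{equation}
   S_0=\int d^D\!x\,\sqrt{-g}\>\Big[\,\frac{R}{2\ka^2}
       -\frac14\,J\,\cF_{\a\b}\cF^{\a\b}\Big]\,.
\label{S-0}
\end{equation}
This is the curved spacetime version of the action of ref.~\cite{Banerjee}.
It is generally covariant if $\th^{\a\b}$ is regarded as a tensor, and it
makes sense at finite $\th^{\a\b}$. The square root $J$ is a polynomial in
$F_{\a\b}$, normalized to 1 at $F_{\a\b}=0$. We always assume $J>0$.

\section{\label{sec:fieldeqs}Field equations}

The quantities $W$, $J$ and $\cF_{\a\b}$ do not involve the metric. The
Einstein equations are then $G_{\a\b}=\ka^2T_{\a\b}$, with
\begin{align}
  S_\star:\quad & T_{\a\b}=g^{\m\n}\,W[\hF_{\a\m},\hF_{\b\n}]
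     -\frac14\,g_{\a\b}\,g^{\m\ga}g^{\n\dl}\,W[\hF_{\m\n},\hF_{\ga\dl}]
     \label{T-star}\\
  S_0:\quad & T_{\a\b}=J\,\Big(g^{\m\n}\cF_{\a\m}\cF_{\b\n}
     -\frac14\,g_{\a\b}\,\cF_{\m\n}\cF^{\m\n}\Big)\,. \label{T-0}
\end{align}
The gauge field equation for $S_\star$ will be obtained in the next section.
For $S_0$ we use $\dl\cF=M^T\dl F\,M$, where $M=(1+\th F)^{-1}=1-\th\cF$. At a
configuration with $\cF_{\a\b}\cF^{\a\b}=0$ the variation of $J$ does not
contribute, and the equation is
\begin{equation}
   \pa_\m\big(\sqrt{-g}\>\cD^{\m\n}\big)=0\qquad\quad
   \cD^{\m\n}=J\,M^\m{}_\a M^\n{}_\b\,\cF^{\a\b}\,.
\label{Maxwell-0}
\end{equation}

Let us evaluate these expressions for the fields that will occur below. Take
coordinates $(u,v,x^i)$, with $i=1,\ldots,d$, such that
$g^{uu}=g^{ui}=g^{vi}=0$, and set
\begin{equation*}
   e^i=\th^{ui}\,.
\end{equation*}
We call a two-form aligned if its only nonzero components are of type $ui$.
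For an aligned field $F_{ui}=p_i$, matrix multiplication gives
$F\th F=-(\be\cdot\bp)\,F$ and ${\rm tr}\,F\th=-2\,\be\cdot\bp$. It follows
that
\begin{equation}
   J=1-\be\cdot\bp \qquad\quad \cF_{\a\b}=F_{\a\b}/J\,.
\label{aligned}
\end{equation}
Conversely, if $\cF$ is aligned so is $F$, because they have the same kernel
and a two-form of rank two is fixed by its kernel up to a factor. The matrix
$M$ leaves the vector $\pa_v$ invariant. It sends the vector
$q^i\pa_i$, with $q^i=g^{ij}p_j/J$, to $q^i\pa_i+(q^ip_i/J)\,\th^{u\m}\pa_\m$.
Hence the only nonzero components of~\eqref{T-0} and~\eqref{Maxwell-0} are
\begin{equation}
   T_{uu}=\rho \qquad \cD^{vi}=-\cD^{iv}=g^{uv}\,(g^{ij}p_j+\rho\,e^i)
   \qquad {\rm with}\quad \rho=\frac{g^{ij}p_ip_j}{1-\be\cdot\bp}\,.
\label{T-D}
\end{equation}

\section{\label{sec:general}Noncommutative \textit{pp\,}-waves. General
  solution}

Consider the {\it pp\,}-wave metric in Brinkmann coordinates,
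\begin{equation}
   ds^2=-2\,du\,dv-2\,H(u,\bx)\,du^2+dx^i dx^i\,.
\label{metric}
\end{equation}
It has $\sqrt{-g}=1$, $g^{uv}=-1$ and $g^{vv}=2H$. The only nonzero component
of its Einstein tensor is $G_{uu}=\na^2H$, where $\na$ is the flat transverse
gradient~\cite{Stephani}. The constants $\th^{\a\b}$ are arbitrary. We work on
a coordinate box, and by harmonic we always mean harmonic in $\bx$, with any
smooth dependence on $u$.

We claim that the metric~\eqref{metric} and a gauge field $\hA_\a$ solve the
field equations of $S_\star$ if and only if, up to a gauge transformation,
\begin{gather}
   \hA=-h(u,\bx)\,du \qquad\quad \na^2h=0 \label{sol-A}\\
   H=H_0+\ka^2\sum_{m=0}^\infty\frac{(-\be\cdot\na)^m}{(m+2)!}\>
       \langle h^{m+2}\rangle \qquad\quad \na^2H_0=0\,. \label{sol-H}
\end{gather}
The ordinary EM field of this solution is aligned, with
\begin{equation}
   F_{ui}=\pa_i\phi \qquad\quad
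   \phi=\sum_{m=0}^\infty\frac{(-\be\cdot\na)^m}{(m+1)!}\>
       \langle h^{m+1}\rangle\,.
\label{sol-phi}
\end{equation}
The proof has four steps.

\step{1} The Einstein equations force $\hF_{\a\b}$ to be aligned. Observe
first that if real formal series $f_a$ satisfy $\sum_aW[f_a,f_a]=0$, they all
vanish. Otherwise, let $k$ be the lowest order at which one of them is not
identically zero. By property (iii), the coefficient of order $2k$ in the sum
is $\sum_a(f_a^{(k)})^2$, which is a contradiction. Now eq.~\eqref{T-star}
gives
\begin{align*}
   T_{vv}&=W[\hF_{vi},\hF_{vi}] \\
   T_{uv}&=\frac12\,W[\hF_{uv},\hF_{uv}]+\frac14\,W[\hF_{ij},\hF_{ij}]
           +H\,T_{vv}\,.
\end{align*}
Both must vanish, whence $\hF_{vi}=\hF_{uv}=\hF_{ij}=0$.

\step{2} We next gauge away $\hA_v$ and $\hA_i$. Suppose that they vanish
below order $k\ge0$. Their Moyal commutators are then of order $2k+1$ at
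least. The equations $\hF_{vi}=\hF_{ij}=0$ at order $k$ thus say that
$\hA^{(k)}$ is closed on each surface $u={\it const}$. By the Poincar\'e lemma,
$\hA^{(k)}_v$ and $\hA^{(k)}_i$ are removed by a gauge transformation with
parameter of order $k$, which does not alter lower orders. Induction on $k$
leaves us with $\hA=-h\,du$. In this gauge $\hF_{uv}=\pa_vh$ and
$\hF_{ui}=\pa_ih$, so $h$ does not depend on $v$.

\step{3} For the metric~\eqref{metric}, the matter part of $S_\star$ is the
flat Moyal action plus
\begin{equation*}
    -\int d^D\!x\>H\>W[\hF_{vi},\hF_{vi}]\,.
\end{equation*}
Under an arbitrary variation of $\hA_\a$, every term in the variation of this
integral keeps one argument $\hF_{vi}$ and therefore vanishes. The gauge field
equation is then the flat one,
\begin{equation*}
   \eta^{\a\ga}\big(\pa_\a\hF_{\ga\b}-i\,[\hA_\a,\hF_{\ga\b}]_\star\big)=0\,,
\end{equation*}
with $\eta_{\a\b}$ the metric~\eqref{metric} at $H=0$. The commutator pairs
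$\hA_u$ with $\hF_{v\b}=0$, and what remains is $\na^2h=0$.

\step{4} We are left with the Einstein equation $\na^2H=\ka^2T_{uu}$, since
all other components of~\eqref{T-star} vanish for aligned $\hF_{\a\b}$. In our
gauge $a^\m=\th^{u\m}h$. As nothing depends on $v$, only $a^i=e^ih$
contributes to~\eqref{W}, and
\begin{equation}
   T_{uu}=W[\pa_ih,\pa_ih]=\sum_{m=0}^\infty\frac{(-\be\cdot\na)^m}{m!}\>
      \langle h^m,\pa_ih,\pa_ih\rangle\,.
\label{Tuu}
\end{equation}
Each term of this series is a Laplacian. Indeed, properties (i) and (ii) and
$\na^2h=0$ give
\begin{equation*}
   \na^2\langle h^{m+2}\rangle=(m+2)(m+1)\,\langle h^m,\pa_ih,\pa_ih\rangle\,.
\end{equation*}
The sum in~\eqref{sol-H} is thus a particular solution, and any other differs
from it by a harmonic $H_0$. Steps 3 and 4 also show that
\eqref{sol-A}--\eqref{sol-H} satisfy all the field equations. Finally,
eq.~\eqref{aligned} with $\th\to-\th$ shows that the argument of $W$
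in~\eqref{SW-map} reduces to $\hF_{\a\b}$. Hence $F_{ui}=W[\pa_ih]$, and
$\pa_i\langle h^{m+1}\rangle=(m+1)\langle h^m,\pa_ih\rangle$
yields~\eqref{sol-phi}. This completes the proof.

\medskip
At $\th^{\a\b}=0$ we have $\phi=h$ and $H=H_0+\ka^2h^2/2$, the general
Einstein-Maxwell solution of the form~\eqref{metric}. Every such solution
therefore extends to all orders. The lowest corrections are
\begin{equation*}
  H=H_0+\ka^2\Big[\,\frac{h^2}{2}-\frac{\be\cdot\na\,h^3}{6}
    +\frac{(\be\cdot\na)^2h^4}{24}
    -\frac{1}{48}\,\th^{\a\b}\th^{\ga\dl}\,\pa_\a\pa_\ga h\;\pa_\b\pa_\dl h
    \Big]+O(\th^3)\,.
\end{equation*}
The linearization in step 3 is the one familiar from non-Abelian plane
waves~\cite{Coleman}. What is specific to the noncommutative theory is the
nonlinear source~\eqref{Tuu} and the fact that it can be integrated.

The same fields solve the Born-Infeld extension of $S_\star$. More generally,
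add to the Lagrangian any power series $P(g,\hF)$ in the invariants
${\rm tr}\,(g^{-1}\hF)^{2k}$ that starts at order $\hF^4$, with $W$ applied to
the factors $\hF$ of each monomial. An aligned matrix $\hF$ satisfies
$(g^{-1}\hF)^3=0$. Hence $P$ and its first derivatives with respect to
$g_{\a\b}$ and $\hF_{\a\b}$ vanish identically in the variables $\hF_{ui}$.
Since $W$ is symmetric and multilinear, and the metric stands outside it, the
first variation of the added term is zero.

{\sl Example 1}. Take $D=4$, $\be=(\vt,0)$ and $h=\b xy$, with $\b$ a constant
and the remaining components of $\th^{\a\b}$ arbitrary. In the brackets only
$\th^{xy}$ acts, and each power of it lowers the degree in $x$ by one. Because
of the derivatives $\pa_x^m$, only the order zero in $\th^{xy}$ survives
in~\eqref{sol-phi}, and only the orders zero and two in~\eqref{sol-H}. The
functions $2\tau_{ab}-{\rm sgn}\,\tau_{ab}$ with $a<b$ are orthogonal on the
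unit cube and have mean square $1/3$. The second order term of~\eqref{kernel}
is then $-\frac1{24}\sum_{a<b}(k_a\th k_b)^2$, so that
\begin{equation*}
  \langle h^{m+2}\rangle=h^{m+2}
    +\frac{(m+2)(m+1)}{24}\>(\b\,\th^{xy})^2\,h^m+O\big((\th^{xy})^4\big)\,.
\end{equation*}
Both series become geometric. They converge for $|\b\vt y|<1$ to
\begin{equation}
   \phi=\frac{\b xy}{1+\b\vt y}\qquad\quad
   H=H_0+\frac{\ka^2\b^2}{2}\>
      \frac{x^2y^2+\frac1{12}\,(\th^{xy})^2}{1+\b\vt y}\,.
\label{example1}
\end{equation}
Every order is a polynomial, yet the sum is singular on the line
$y=-1/\b\vt$. We will see that for $S_0$ in four dimensions a breakdown of
this sort is the rule.

\section{\label{sec:resummed}Noncommutative \textit{pp\,}-waves. Resummed
  solutions}

We now turn to the action $S_0$ and treat $\th^{\a\b}$ as finite. For the
metric~\eqref{metric}, the components $T_{vv}$ and $T_{uv}$ of~\eqref{T-0} are
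those in step 1 above, with $W[\hF,\hF]$ replaced by $J\cF\cF$. Their
vanishing makes $\cF$, and hence $F$, aligned. The Bianchi identity then gives
$F_{ui}=\pa_i\phi(u,\bx)$. By~\eqref{T-D}, the complete set of field equations
is
\begin{equation}
   \na\cdot(\na\phi+\rho\,\be)=0\qquad\quad \na^2H=\ka^2\rho\qquad\quad
   \rho=\frac{|\na\phi|^2}{1-\be\cdot\na\phi}\,.
\label{reduced}
\end{equation}

\subsection{\label{sec:local}Local form of the solutions}

Let us show that the general local solution of~\eqref{reduced} is
\begin{gather}
    \phi=h(u,\bx-\be\,\phi) \label{implicit}\\
    H=H_0+\ka^2\,\Big[\int_{\tau_0}^{\phi}d\tau\>h(u,\bx-\be\,\tau)
        -\frac{\phi^2}{2}\,\Big]\,. \label{H-closed}
\end{gather}
Here $h$ and $H_0$ are harmonic, $1+\be\cdot\na h>0$, and $\tau_0$ is any
constant for which the integrand is defined. Near a given point, the value of
$\phi$ at that point will do.

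The map $\bx\to\bX=\bx-\be\,\phi$ has Jacobian $J=1-\be\cdot\na\phi>0$, so we
may define $h$ by $h(u,\bX)=\phi(u,\bx)$. Conversely, any $h$ with
$1+\be\cdot\na h>0$ determines $\phi$ through $\bx=\bX+\be\,h$. Writing
$h_i=\pa h/\pa X^i$, the chain rule gives
\begin{equation*}
   h_i=\frac{\pa_i\phi}{J}\qquad\quad
   \frac{\pa x^i}{\pa X^j}=\dl^i_j+e^ih_j\qquad\quad
   \rho=h_i\,\pa_i\phi=J\,h_ih_i\,.
\end{equation*}
The transformation law for a divergence now yields
\begin{equation*}
   J\,\frac{\pa h_j}{\pa X^j}
     =\pa_i\Big(J\,\frac{\pa x^i}{\pa X^j}\,h_j\Big)
     =\na\cdot(\na\phi+\rho\,\be)\,.
\end{equation*}
The first equation in~\eqref{reduced} is thus the Laplace equation for $h$. As
for the second, the bracket in~\eqref{H-closed} is stationary with respect to
$\phi$ by virtue of~\eqref{implicit}. Its gradient is therefore
$\int_{\tau_0}^\phi d\tau\,h_i(u,\bx-\be\tau)$, and its Laplacian is
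$h_i\,\pa_i\phi=\rho$, as required.

Lagrange's inversion formula states that, for $\bX=\bx-\be\,h(\bX)$ and any
function $Q$,
\begin{equation*}
   Q(\bX)=Q(\bx)+\sum_{m=1}^\infty\frac{(-\be\cdot\na)^{m-1}}{m!}\,
      \big[\,h^m\,(-\be\cdot\na Q)\,\big](\bx)\,.
\end{equation*}
Apply it to $Q=h$, to $Q=h^2/2$ and to a solution of $\be\cdot\na Q=h$. For
$\tau_0=0$ one finds that \eqref{implicit} and~\eqref{H-closed} expand
into~\eqref{sol-phi} and~\eqref{sol-H}, with ordinary powers in place of the
brackets. If $h$ depends only on mutually commuting coordinates, the brackets
are ordinary powers, and \eqref{implicit}--\eqref{H-closed} sum the solution
for $S_\star$ as well. This happens, for instance, when $\pa_uh=0$ and
$\th^{ij}=0$.

\subsection{\label{sec:global}Solutions regular on the whole wave front}

We call a solution of~\eqref{reduced} regular if it is smooth and has $J>0$
for all $\bx\in\RR^d$. For $\be=0$, every entire harmonic function $\phi$
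gives one. Assume from now on that $\be\ne0$. We claim that a regular solution
satisfies
\begin{alignat}{2}
   &D=4:&\qquad &F_{ui}=p_i(u) \label{rigid}\\
   &D\ge5:&\qquad &\frac1J=c+\int\frac{d\m(\bX')}{|\bX-\bX'|^{d-2}}\,.
   \label{Riesz}
\end{alignat}
In the second line $u$ is held fixed, $c\ge0$ is a constant, and $\m$ is a
nonnegative measure supported outside the image of the map $\bx\to\bX$.

Fix $u$, choose axes such that $\be=(\vt,\bm 0)$ with $\vt>0$, and write
$\bx=(\xi,\by)$ and $\bX=(z,\by)$. Then $z=f(\xi,\by)$, with $f=\xi-\vt\phi$.
In terms of $f$, the first equation in~\eqref{reduced} reads
$\na_y^2f=\pa_\xi[(1+|\na_yf|^2)/\pa_\xi f]$. This is a differentiated form of
Donaldson's equation, whose linearization by an exchange of $\xi$ and $z$ is
known. He~\cite{He} used it to prove a Liouville theorem when the image of
$\bx\to\bX$ is all of $\RR^d$. For $d=2$ the equation is of Monge-Amp\`ere
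type, and~\eqref{rigid} is in essence J\"orgens' theorem~\cite{Jorgens}. The
following argument treats all $d$ together and makes no assumption on the
image. The facts on superharmonic functions that it uses can be found in
ref.~\cite{AG}.

\step{1} Since $\pa_\xi f=J>0$, the map $\bx\to\bX$ is a diffeomorphism from
$\RR^d$ onto the open set
\begin{equation*}
   \cV=\{f_-(\by)<z<f_+(\by)\}\qquad\quad
   f_\pm(\by)=\lim_{\xi\to\pm\infty}f(\xi,\by)\,,
\end{equation*}
where the limits may be infinite. On $\cV$, the function $w(\bX)=\xi=z+\vt h$
is harmonic, and so is $\pa_zw=1/J>0$.

\step{2} The complement of $\cV$ is polar. Recall that a set is polar if some
superharmonic function defined on a neighborhood of it equals $+\infty$ on it,
and that a finite union of polar sets is polar. On the connected open set
$\cU=\{z>f(0,\by)\}$ define, for $L>0$,
\begin{equation*}
   w_L=\min(w,L)\quad{\rm on}~\cU\cap\cV \qquad\quad
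   w_L=L\quad{\rm on}~\{z>f(L,\by)\}\,.
\end{equation*}
These two open sets cover $\cU$, and the definitions agree on their
intersection. Hence $w_L$ is superharmonic. On a connected set, an increasing
limit of superharmonic functions is superharmonic unless it is identically
$+\infty$. As $L\to\infty$, $w_L$ increases to $w$ on $\cU\cap\cV$ and to
$+\infty$ on $\{z\ge f_+(\by)\}$. The latter set is thus polar. The same
argument applied to $-w$ takes care of $\{z\le f_-(\by)\}$.

\step{3} A positive harmonic function defined outside a closed polar set
extends to a nonnegative superharmonic function on $\RR^d$. We apply this to
$1/J$. For $d\ge3$, the Riesz decomposition of the extension
is~\eqref{Riesz}. For $d=2$, a nonnegative superharmonic function on the plane
is constant. Then $f=J\xi+f(0,y)$ and $w=[z-f(0,y)]/J$. Harmonicity of $w$
makes $f(0,y)$ affine in $y$. So $\phi$ is affine in $\bx$, which
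is~\eqref{rigid}.

\medskip
In four dimensions, then, an arbitrarily small $\be$ excludes every regular
{\it pp\,}-wave whose EM field varies along the front. In higher dimensions
the measure $\m$ need not vanish, as we now show.

{\sl Example 2}. For $d\ge3$, let $G$ be the potential of the uniformly
charged half-line $\{z\ge0,\ \by=0\}$,
\begin{equation*}
   G=-\ln(|\bX|-z)\quad(d=3)\qquad\quad
   G=\int_0^\infty\!\frac{d\tau}{[(z-\tau)^2+\by^2]^{(d-2)/2}}\quad(d\ge4)\,.
\end{equation*}
It is harmonic off the half-line and satisfies $\pa_zG=|\bX|^{2-d}$. Choose
finitely many charges $q_A>0$ and points $\bX_{\!A}=(z_A,\by_A)$ with distinct
$\by_A$, all depending smoothly on $u$, and set
\begin{equation*}
    h=\sum_Aq_A\,G(\bX-\bX_{\!A})\,.
\end{equation*}
Then $w=z+\vt h$ has $\pa_zw=1+\vt\sum_Aq_A|\bX-\bX_{\!A}|^{2-d}>1$. If $\by$
differs from all $\by_A$, $w$ maps the $z$ axis bijectively onto $\RR$. If
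$\by=\by_A$, it maps the ray $z<z_A$ bijectively onto $\RR$, because
$G\to+\infty$ at its tip. Hence $\bX\to\bx=(w,\by)$ is a diffeomorphism from
the complement of the half-lines onto all of $\RR^d$, and $\phi$ is smooth
everywhere with $J>0$.

To write a smooth metric, introduce
\begin{equation*}
   \Psi=\sum_Aq_A\,\Psi_0(\bX-\bX_{\!A})\qquad\quad
   \Psi_0=z\,G+\frac{|\bX|^{4-d}}{d-4}\,,
\end{equation*}
where for $d=4$ the last term is replaced with $-\ln|\bX|$. Using
$\pa_zG=|\bX|^{2-d}$, one checks that $\Psi$ is harmonic and $\pa_z\Psi=h$.
Now take
\begin{equation}
    H=-\ka^2\,\Big[\,\frac{\Psi(\bX)}{\vt}+\frac{\phi^2}{2}\,\Big]\,.
\label{H-string}
\end{equation}
This gives $\pa_iH=-(\ka^2/\vt)\,\pa\Psi/\pa X^i$, and therefore
$\na^2H=\ka^2h_i\,\pa_i\phi=\ka^2\rho$.

We have obtained smooth sourceless {\it pp\,}-waves with any number of centers
in every $D\ge5$. As $\vt\to0$, the EM potential $\phi$ tends to $h$, which is
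singular on semi-infinite strings. At finite $\vt$ each string is replaced with
a smooth tube. The metric~\eqref{H-string} contains $1/\vt$ and is out of
reach of perturbation theory. Its curvature is finite at every point but not
bounded, since $J\to0$ far along each tube. For $d=3$, the function $G$
underlies Warren's entire solution of Donaldson's equation~\cite{Warren}, and
a superposition of translates appears in ref.~\cite{Wang} in connection with
the complex Monge-Amp\`ere equation.

\section{\label{sec:plane}Plane waves, constitutive relations and comparison
  with the first-order solutions}

The actions $S_\star$ and $S_0$ leave gravity undeformed, and they are not the
only completions of~\eqref{first-order}. For plane waves this ambiguity is
harmless. Consider
\begin{equation}
   ds^2=\Omega^2(u)\,\big[-2\,du\,dv-H_{ij}(u)\,x^ix^j\,du^2
       +\ga_{ij}(u)\,dx^idx^j\big]\qquad A=-p_i(u)\,x^i\,du\,.
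\label{plane}
\end{equation}
A redefinition of $u$ and the usual passage from Rosen to Brinkmann
coordinates bring this metric to the form~\eqref{metric} with quadratic $H$,
so its only Ricci component is $R_{uu}(u)$. We keep $\Omega$ and $\ga_{ij}$
because these changes do not preserve the constancy of $\th^{\a\b}$. In this
way $\th^{\a\b}$ may be constant in Brinkmann coordinates, in Rosen
coordinates or in those of ref.~\cite{MR}. By~\eqref{T-D},
$\sqrt{-g}\,\cD^{vi}$ depends only on $u$ and eq.~\eqref{Maxwell-0} holds. The
field equations of $S_0$ reduce to the single condition
\begin{equation}
    R_{uu}=\ka^2\,\frac{g^{ij}p_ip_j}{1-\be\cdot\bp}\,.
\label{plane-eq}
\end{equation}

Let us now add to the Lagrangian density of $S_0$ any series of monomials in
$\th^{\a\b}$, $g_{\a\b}$, $g^{\a\b}$, $(-g)^{\pm1/2}$, $A_\a$ and their
partial derivatives, with constant coefficients and all indices contracted.
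Denote by $n$ the degree of a monomial in $\th^{\a\b}$, and by $N$ its total
number of derivatives, including those inside $F_{\a\b}$. We claim that
monomials with
\begin{equation}
    N\ge n+3
\label{count}
\end{equation}
do not contribute to any field equation on the configurations~\eqref{plane}.

The proof adapts the scaling argument for the curvature invariants of plane
waves~\cite{Schmidt}; see refs.~\cite{Horowitz,KO} for theories without
$\th^{\a\b}$. Let $\psi$ stand for the components $(g_{\a\b},A_\a)$
in~\eqref{plane}, and let $E[\psi,\th](u,\bx)$ be a component of the
Euler-Lagrange expression of one monomial. It has at most two free indices,
degree $n$ in $\th^{\a\b}$ and $N$ derivatives, and it is a polynomial in
$\bx$. For $\la>0$ put $\psi_\la(u,\bx)=\psi(\la u,\la\bx)$. Counting
derivatives,
\begin{equation*}
    E[\psi_\la,\th](u,\bx)=\la^N\,E[\psi,\th](\la u,\la\bx)\,.
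\end{equation*}
On the other hand, inspection of~\eqref{plane} shows that $\psi_\la$ is the
pullback of $\psi$ under the boost $(u,v,\bx)\to(\la u,v/\la,\bx)$. The
expression $E$ is covariant under this linear map, provided $\th^{\a\b}$ is
transformed too. Thus
\begin{equation*}
    E[\psi_\la,\th](u,\bx)=\la^b\,E[\psi,\th_\la](\la u,\bx)\,,
\end{equation*}
where $|b|\le2$ comes from the free indices and each component of $\th_\la$ is
that of $\th$ multiplied by $\la$, $1$ or $1/\la$. Equating the two results
and renaming $\la u$ as $u$,
\begin{equation*}
    \la^N\,E[\psi,\th](u,\la\bx)=\la^b\,E[\psi,\th_\la](u,\bx)\,.
\end{equation*}
The left-hand side contains only powers $\la^k$ with $k\ge N$, and the
right-hand side only powers with $k\le n+2$. If~\eqref{count} holds, both
vanish, which proves the claim.

Condition~\eqref{count} covers the usual corrections. A term in the
Seiberg-Witten expansion of the gauge action with $r$ field strengths and
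$\ell$ further derivatives has $2r+\ell=2n+4$ on dimensional grounds. Hence
$N=n+2+\ell/2$, and every term with $\ell>0$ qualifies, however it is
covariantized. A term produced by inserting Moyal products in the metric form
of the Einstein-Hilbert action has $N=2n+2$, and qualifies for all $n\ge1$. So
do higher curvature and Born-Infeld terms. In all these theories, the plane
waves~\eqref{plane} are exact solutions if and only if~\eqref{plane-eq} holds.
Terms like $\th^{\a\b}\th^{\ga\dl}R_{\a\b\ga\dl}$, which require an additional
mass scale, are not covered.

Let us compare with ref.~\cite{MR}. For $D=4$ and $\ga_{ij}=\dl_{ij}$,
eq.~\eqref{plane-eq} reads
\begin{equation}
    H_{ii}+2\,\Omega\,\big(\Omega^{-1}\big)''
      =\frac{\ka^2}{\Omega^2}\>\frac{\bp^2}{1-\be\cdot\bp}\,.
\label{conformal}
\end{equation}
Write $\Omega^2=1+\omega$ and $\bp=\bp_0+\bp_1$, with $H_{ii}=\ka^2\bp_0^2$
and with $\omega$ and $\bp_1$ of order one in $\th^{\a\b}$. Linearization
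gives
\begin{equation*}
    \omega''=\ka^2\,\big[\,\bp_0^2\,(\omega-\be\cdot\bp_0)
         -2\,\bp_0\cdot\bp_1\big]\,,
\end{equation*}
which is the equation for the conformal factor found there. Given any solution
of it, keep $\bp=\bp_0+\bp_1$ and solve~\eqref{conformal} for $\Omega$ with
the initial data of $\sqrt{1+\omega}$. By smooth dependence on parameters, the
solution exists on any compact interval for small $\th^{\a\b}$ and agrees with
$\sqrt{1+\omega}$ to order one. Every first-order wave of this type is thus
the truncation of an exact one.

For $\Omega=1$ and $\ga_{ij}=\dl_{ij}$, eq.~\eqref{T-D} gives the exact
constitutive relation between the displacement $D^i=\cD^{iv}$ and the field,
\begin{equation*}
    \bm{D}=\bp+\frac{\bp^2}{1-\be\cdot\bp}\>\be\,.
\end{equation*}
The polarization is parallel to $\be$ and proportional to the energy flux
$\rho$. If the metric is prescribed, then $\rho=H_{ii}/\ka^2$ is known
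and~\eqref{plane-eq} becomes
\begin{equation}
    \Big(\bp+\frac{\rho}{2}\,\be\Big)^{\!2}=\rho+\frac{\rho^2\be^2}{4}\,.
\label{sphere}
\end{equation}
For $\rho>0$, every point of this sphere has $J=\bp^2/\rho>0$ and is
admissible. Hence every Einstein-Maxwell plane wave metric remains exact, and
noncommutativity only displaces and enlarges the sphere on which the field
moves. For the constant flux $\rho=2b^2\sigma^2/\ka^2$ considered in
ref.~\cite{MR}, the center lies at $-b^2\sigma^2\be/\ka^2$. This is the
constant polarization term obtained there for $a_1=0$, which is thus exact.
The change in the radius starts at order two. Note also that, however large
the flux, the component of $\bp$ along $\be$ stays below $1/|\be|$.

\section{\label{sec:outlook}Conclusion and outlook}

We have found all {\it pp\,}-wave solutions of the action~\eqref{S-star} with
$\th^{\a\b}$ constant in Brinkmann coordinates. As formal series they depend
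on two harmonic functions, just as in Einstein-Maxwell theory. For the
action~\eqref{S-0} we have found them at finite $\th^{\a\b}$, where they
behave quite differently from any truncation. If $\th^{ui}\ne0$, regularity
forces the EM wave to be plane in four dimensions, while in higher dimensions
noncommutativity can smooth out string singularities. Plane waves obey the one
equation~\eqref{plane-eq} in every theory that differs from~\eqref{S-0} by
terms satisfying~\eqref{count}.

These statements have different scopes. Only the last one is independent of
the derivative terms in the action; the term in $\th^{xy}$
in~\eqref{example1} shows that other waves do feel them. We have not proved
that the series~\eqref{sol-H} converges in general, and the regularity results
refer to $S_0$ alone. It would be interesting to know whether they persist in
an operator formulation of $S_\star$. In particular, the tubes of Example 2
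have large gradients far from their tips, and it is there that the Moyal terms
should matter most.

\end{document}
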